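# Termination of the ZX Token Machine on Arbitrary Token States

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chardonnet, Valiron and Vilmart gave the ZX-Calculus an asynchronous token machine, and studied its termination and semantics for well-formed token states. We remove this hypothesis. Every cycle-balanced state is strongly normalizing, and we give a formula for normal forms that extends their link with the standard interpretation. For arbitrary states, cycle-balance is not the right criterion. We prove that strong normalization is nevertheless decidable, and that it is EXPSPACE-complete. In contrast, it is undecidable whether a configuration of tokens can ever reappear.

## 1 Introduction

A quantum computation can be described globally, as a linear map, or locally, as information travelling along wires. The ZX-Calculus [3] represents linear maps by graphs, and its standard interpretation is of the first kind. The token machines of Geometry of Interaction are of the second kind. They have been used both to execute [4] and to compile [1] higher-order quantum programs.

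Chardonnet, Valiron and Vilmart [2] designed such a machine for ZX-diagrams. Its tokens carry a bit, are copied by spiders, are put in superposition by H-gates, and annihilate when they meet. Their analysis uses two conditions on token states: *well-formedness*, which bounds the signed number of tokens along each path, and *cycle-balance*, which asks that this number vanish along each cycle. Their termination theorem states that a well-formed state is strongly normalizing exactly when it is cycle-balanced. Their Arbitrary Wire Initialisation theorem then recovers the matrix of a connected diagram from two tokens placed on one wire.

The rules of the machine make sense for all states, and well-formedness already fails when one token follows another. To our knowledge, the machine has not been analysed outside this class.

*Our goal is to determine when the token machine terminates, with no assumption on the diagram or on the state.*

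We leave the rules unchanged, and go beyond [2] in three ways.

- Cycle-balance alone implies strong normalization. A placement of tokens terminates for every choice of their bits if and only if it is cycle-balanced (Theorem 8).
- For given bits, unbalanced states may terminate as well. Our main result is that strong normalization of arbitrary states is **EXPSPACE-complete** (Theorem 10). In particular, no polynomial-time condition can characterize it. The neighbouring question of reachability is undecidable (Theorem 11).
- Every collision-free, cycle-balanced monomial reduces to an explicit product of standard interpretations of sub-diagrams (Theorem 18). Arbitrary Wire Initialisation is an instance with one factor.

Several ideas come from elsewhere. Our depth functions are the height functions used for reorientations of graphs by Pretzel [11] and Propp [12]. The upper bound follows the pattern of Rackoff's induction for vector addition systems [13], and the last step of the lower bound adapts Lipton's repeated squaring [9, 5]. The Petri net theorems themselves do not apply directly: the token machine is not monotone, since an extra token can forbid a move. For comparison, halting of chip-firing on directed multigraphs is NP-complete [6].

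**Plan of the paper.** Section 2 recalls the machine. Section 3 treats termination and normal forms, and Section 4 transfers the results to mixed processes. The appendix contains the proofs, which rely on no result of [2].

## 2 The ZX-Calculus and its Token Machine

### 2.1 Diagrams and Standard Interpretation

We view a ZX-diagram $D$ as a finite multigraph. Its vertices are the *generators* (green spiders, H-gates, cups and caps) and the *boundary points*, which are the free ends of inputs and outputs. Red spiders abbreviate green spiders surrounded by H-gates. Since cups and caps are vertices, the graph has no loops. The *size* $N$ of $D$ is its number of generators plus its number of edges.

A generator $v$ has a tensor $T_v$, defined on assignments $y$ of bits to the edges at $v$.

- For a spider of angle $\alpha$, $T_v(x,\dots,x)=e^{i\alpha x}$, and $T_v$ vanishes on non-constant assignments. A spider without edges is the scalar $1+e^{i\alpha}$.
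- Cups and caps behave as binary spiders of angle $0$.
- For an H-gate, $T_v(x,x')=(-1)^{xx'}/\sqrt2$.

An entry of the standard interpretation $[\![D]\!]$ is the sum of $\prod_vT_v(y)$ over the assignments $y$ to all edges that take prescribed values on inputs and outputs.

### 2.2 Diffusion and Collision

A *token* $(e\triangleright v,x)$ lies on an edge $e$, points to an end $v$ of $e$, and carries a bit $x$. We write $(e\triangleleft v,x)$ for the token pointing away from $v$, and use the arrows $\downarrow,\uparrow$ in examples. A *token state* is a complex polynomial in commuting tokens, with like monomials collected.

**Definition 1 (Token Machine [2]).** A token pointing to a generator $v$ *diffuses* by
$$(e\triangleright v,x)\leadsto_d\sum_{y:\ y_e=x}T_v(y)\prod_{e'\ni v,\ e'\ne e}(e'\triangleleft v,y_{e'}).$$
Two tokens with opposite directions on one edge *collide*: their product becomes $1$ if their bits agree, and $0$ otherwise. A *step* $s\leadsto s'$ diffuses one token in one term, and then performs collisions until the state is collision-free. A state is *strongly normalizing* if it admits no infinite sequence of steps.

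A monomial is *terminal* if none of its tokens points to a generator. Normal forms are thus the linear combinations of terminal monomials.

**Definition 2 (Charge and Polarity).** Let $m$ be a monomial and $e$ an edge oriented from $u$ to $v$. The *charge* of $e$ is the vector of $\mathbb Z^2$ whose coordinate $x$ is the number of tokens $(e\triangleright v,x)$ minus the number of tokens $(e\triangleright u,x)$. The *polarity* of $e$ is the sum of these two coordinates. The *profile* of $m$ is the family of the polarities of all edges.

Polarities add along paths and cycles. A monomial is *well-formed* if each path has polarity in $\{-1,0,1\}$, and *cycle-balanced* if each cycle has polarity $0$. A state has either property if all its monomials do.

We write $\varepsilon_0,\varepsilon_1$ for the basis of $\mathbb Z^2$, order vectors coordinatewise, and call $|p|=p_0+p_1$ the *norm* of $p\in\mathbb N^2$. A collision-free monomial is determined by its charges, and these lie in $\mathbb N^2\cup-\mathbb N^2$.

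**Example 3.** Take two spiders of angle $0$, one above the other, joined by edges $b$ and $c$. The upper one has an input $a$ and the lower one an output $d$. The monomials $(b\downarrow0)^2(c\downarrow0)$ and $(b\downarrow0)^2(c\downarrow1)$ have the same unbalanced profile. The first runs forever, whereas every step from the second gives $0$. So termination is not a function of polarities.

## 3 The Token Machine on Arbitrary States

### 3.1 Branches and Interference

We first reduce termination to a question about single monomials.

**Definition 4 (Branches).** A monomial $m'$ is a *successor* of $m$, written $m\to m'$, if it occurs in some $s$ with $m\leadsto s$. The generator at which the diffusion takes place is said to *fire*. A *branch* is a sequence $m_0\to m_1\to\cdots$. A monomial is *live* if it starts an infinite branch. The *live part* $\operatorname{live}(s)$ of a state is the sum of its terms with live monomials.

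**Lemma 5 (Firing).** If $m\to m'$ by firing $v$, there is $y$ with $T_v(y)\neq0$ such that each edge $e$ at $v$, oriented away from $v$, gains the charge $\varepsilon_{y_e}$. Other charges do not change. One step from $m$ produces at most two monomials. They share a profile, which differs from that of $m$.

If $m$ is collision-free, then $v$ can fire with such a $y$ exactly when:

1. some edge carries a token pointing to $v$, and
2. each edge $e$ carrying tokens that point to $v$ carries one with bit $y_e$.

Interference can stop a computation. On the circle made of a cap and a cup, with edges $e$ and $e'$, the monomials $(e\downarrow0)$ and $(e'\uparrow0)$ rewrite to each other. Both are live, but their difference can only rewrite to $0$.

**Definition 6 (Cancelling Pair).** A *cancelling pair* is a state $\alpha m+\beta m'$, with $\alpha\beta\ne0$ and $m\neq m'$ live and collision-free, such that no one-step reduct contains a live monomial.

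In a cancelling pair we have $m\to m'\to m$. By Lemma 5, this requires a connected component made of two generators and no boundary point. This is the only way in which interference affects strong normalization.

**Proposition 7 (Interference).** A collision-free state is strongly normalizing if and only if its live part is a possibly empty sum of cancelling pairs. An arbitrary monomial is strongly normalizing if and only if it is not live.

The difference on the circle is well-formed and unbalanced. So, with like terms collected, the "only if" direction of the termination theorem of [2] also needs this exception.

### 3.2 Strong Normalization

Let $m$ be cycle-balanced. There is a unique function $\delta$ from vertices to $\mathbb N$, with minimum $0$ on each connected component, such that each edge from $u$ to $v$ has polarity $\delta(v)-\delta(u)$. We call it the *depth*. The polarity of a path is the difference between the depths of its ends, so $m$ is well-formed exactly when $\delta\le1$.

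**Theorem 8 (Cycle-Balance without Well-Formedness).** Let $D$ be any ZX-diagram.

1. Every cycle-balanced state is strongly normalizing.
2. A branch from a collision-free, cycle-balanced monomial has length at most $\sum_{v\text{ generator}}\delta(v)$. Equality holds exactly when it ends in a terminal monomial.
3. An unbalanced monomial has no normal form other than possibly $0$. If all its tokens carry the same bit, it is not strongly normalizing.

For unbalanced monomials, the number of tokens can grow without bound, and an infinite branch need not repeat a monomial. Still, a sufficiently long branch certifies that an infinite one exists. Put
$$B(K,N)=(K+N+1)^{(9N)^N}.$$

**Proposition 9 (Long Branches).** On a diagram of size $N$, a collision-free monomial with $K$ tokens is live if and only if it starts a branch longer than $B(K,N)$.

We can now state the main result. When a sum of terms is given as input, its coefficients and the phases $e^{i\alpha}$ are taken in a fixed number field. For a single monomial, the angles play no role.

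**Theorem 10 (Termination of Arbitrary Token States).**

1. A collision-free monomial with $K$ tokens, on a diagram of size $N$, is strongly normalizing if and only if all its branches have length at most $B(K,N)$.
2. Given a diagram and any token state on it, deciding strong normalization is EXPSPACE-complete. Hardness holds for a single collision-free monomial on a connected diagram whose angles are all $0$.
3. A doubly exponential bound is necessary in item 1: there are strongly normalizing monomials with $K,N\le n^{O(1)}$ that start a branch of length at least $2^{2^n}$.

Decidability is lost if we ask for a cycle instead of an infinite branch.

**Theorem 11 (Undecidability of Return).** Given a connected diagram with all angles $0$ and a collision-free monomial $m$, it is undecidable whether $m$ occurs in a state obtained from $m$ by one or more steps.

### 3.3 Programming with Tokens

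The lower bounds rest on two gadgets. Two parallel edges loaded with different bits prevent a spider from overtaking another in either bit. An H-gate passes on the permission to fire while leaving the bit free. The following game isolates these effects.

**Definition 12 (Nets).** A *net* is a finite set of *meet nodes* and *join nodes*. A meet node $v$ has a non-empty list of inputs $(u,a)$, where $u\ne v$ is a node and $a\in\{0,\varepsilon_0,\varepsilon_1\}$. A join node has a non-empty set of inputs, which are meet nodes. An assignment of *positions* $p(v)\in\mathbb N^2$ is *admissible* if:

- $p(v)\le p(u)+a$ for every input $(u,a)$ of every meet node $v$;
- $|p(v)|\le\max_u|p(u)|$ for every join node $v$, where $u$ ranges over its inputs.

A *play* starts with all positions $0$. Each move adds $\varepsilon_0$ or $\varepsilon_1$ to one position, and must preserve admissibility.

**Lemma 13 (Tokens Simulate Nets).** From a net, one can build in polynomial time a diagram with one spider of angle $0$ per node, and a collision-free monomial $m$, with the following properties. The plays are exactly the sequences of spider firings, with their bits, along branches from $m$. Moreover, $m$ is live if and only if there is an infinite play.

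Nets can test equality: two vectors of norm $t$ have a common lower bound of norm $t$ only if they are equal.

**Definition 14 (Programs).** An *equality program* has variables $x_1,\dots,x_k\in\mathbb N$, initially $0$, and a finite non-empty set of rules $(G,d)$. The guard $G$ is a set of equations $x_i=x_j+a$ with $a\in\{0,1\}$, and $d\in\{0,1\}^k$. A rule may be applied when its guard holds, and adds $d$ to the variables. A *run* is a sequence of such applications.

**Lemma 15 (Nets Simulate Programs).** From an equality program, one can build in polynomial time a connected net with a node $\mathsf{clock}$ such that the program has a run of length $t$ if and only if some play brings $\mathsf{clock}$ to norm $t$. The program has an infinite run if and only if the net has an infinite play.

Guards cannot test that two variables *differ*. Bounded loops make up for this, up to doubly exponential values.

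**Lemma 16 (Hardness for Programs).** Deciding whether an equality program has an infinite run is EXPSPACE-hard. There are programs of size $n^{O(1)}$ with no infinite run, but with a run of length at least $2^{2^n}$.

### 3.4 Semantics of Normal Forms

By Theorem 8, only cycle-balanced monomials compute something non-zero. We now relate them to the standard interpretation.

**Definition 17 (Fronts).** Let $U$ be a set of vertices that contains no entire connected component. A *front of $U$* is a monomial $f$ with exactly one token on each edge between $U$ and its complement, pointing into $U$, and no other token. Its *execution* is
$$\operatorname{Ex}(f)=\sum_y\ \prod_{\substack{v\in U\\ \text{generator}}}T_v(y)\prod_{\substack{b\in U\\ \text{boundary}}}(e_b\triangleright b,\,y_{e_b}).$$
Here $e_b$ is the edge at $b$, and $y$ ranges over the assignments to the edges meeting $U$ that agree with the bits of $f$.

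A front determines $U$, which is its set of vertices of depth $1$. The coefficients of $\operatorname{Ex}(f)$ are the entries of the standard interpretation of the sub-diagram on $U$, with the bits of $f$ plugged in.

**Theorem 18 (Arbitrary Initialisation).** Let $m$ be a collision-free, cycle-balanced monomial on any diagram, with maximal depth $r$. Then $m$ can be written $f_1\cdots f_r$, where $f_k$ is a front of $U_k=\{v:\delta(v)\ge k\}$. For every such factorization,
$$m\leadsto^*\operatorname{Ex}(f_1)\cdots\operatorname{Ex}(f_r),$$
and this is a normal form. If $r\le1$, it is the only one.

**Example 19.** Let $D$ be connected and start from $(e\downarrow x)(e\uparrow x)$. The first step, at an end $v$ of $e$, yields a combination of fronts of the set of all vertices other than $v$. Its execution is the part of the sum defining $[\![D]\!]$ in which $y_e=x$. Adding the results for $x=0,1$ gives the Arbitrary Wire Initialisation theorem of [2].

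Uniqueness can fail as soon as $r=2$. In Example 3, the monomial $(a\downarrow0)(a\downarrow1)$ has the normal form $(d\downarrow0)(d\downarrow1)$ given by the theorem. It also reduces to $(b\downarrow0)(b\downarrow1)(c\downarrow0)(c\downarrow1)$, and from there to $0$ by a collision of different bits.

## 4 Extension to Mixed Processes

In the machine of [2] for mixed processes, a token carries a pair of bits, and a collision gives $1$ when the pairs agree and $0$ otherwise. Diffusion is as in Definition 1, with the tensor $T_v(y)\overline{T_v(y')}$ at each pure generator. There is also a unary discard generator, whose tensor is $1$ on the pairs $(x,x)$ and $0$ elsewhere. Charges now lie in $\mathbb Z^4$.

**Theorem 20 (Mixed Processes).** Theorems 8, 10, 11 and 18 hold for this machine, with pairs in place of bits, these tensors in place of $T_v$, and $17N$ in place of $9N$ in $B(K,N)$.

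## 5 Conclusion and Future Work

We have settled strong normalization of the ZX token machine for all diagrams and all states. Cycle-balance is the exact condition for termination whatever the bits. Once the bits are fixed, collisions can enforce equality tests, and the problem becomes EXPSPACE-complete.

Two questions remain open: deciding whether an arbitrary state has *some* normal form, and deciding whether it has at most one. Proposition 7 does not help there, because a strategy may seek out the interference that an infinite run avoids.

## A Proofs of Section 3

**Proof of Lemma 5.** Consider the summand $y$ of a diffusion at $v$. Removing an incoming token of bit $y_e$ and adding an outgoing one have the same effect on the charge of $e$: both add $\varepsilon_{y_e}$. Collisions of equal bits preserve charges. There are at most two summands, and they have different charges, so they do not cancel. In both, the polarity of each edge leaving $v$ increases by $1$.

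Suppose that $m$ is collision-free. The only collisions are then between a new token and a token pointing to $v$ on the same edge. They can all be chosen between equal bits exactly under condition 2. Conditions 1 and 2 together provide a token to diffuse. ∎

**Proof of Proposition 7.** From a collision-free state $s$, a step replaces a term $\alpha m$ by $\alpha u$, where $m\leadsto u$. Successors of non-live monomials are non-live, and each live monomial has a live successor.

Let $\alpha m+\beta m'$ be a cancelling pair. Every step $m\leadsto u$ satisfies $\alpha\operatorname{live}(u)=-\beta m'$, and symmetrically for $m'$. So each of $m,m'$ is the only live successor of the other, and $m$ determines the pair up to a scalar. Call such monomials *paired*, and *partners* of each other. The sums of cancelling pairs form a vector space $W$. Any monomial occurring in an element of $W$ is paired, and its partner occurs too.

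*Sufficiency.* Suppose $\operatorname{live}(s)\in W$. A step on a live monomial deletes exactly one pair from the live part. A step on a non-live monomial leaves the live part unchanged. By König's lemma, a non-live monomial $m$ has a longest branch, of length $\ell(m)$ say. A step of the second kind strictly decreases $\sum3^{\ell(m)}$, summed over the non-live monomials of the state. The number of pairs and this sum therefore decrease lexicographically.

*Necessity.* Let $s$ be strongly normalizing. By well-founded induction, each one-step reduct has its live part in $W$. Suppose $\operatorname{live}(s)\notin W$, and let $L\ne\emptyset$ be the set of live monomials of $s$. A step on a paired monomial changes the live part by an element of $W$. Hence no monomial of $L$ is paired.

We claim that $L$ is closed under live successors. Otherwise, let $m\in L$ have a live successor $m'\notin L$, and perform a step producing $m'$. The reduct contains $m'$, so $m'$ is paired and the reduct contains its partner $m''$. Since $m'\to m''$, their profiles differ, so this step did not produce $m''$. Thus $m''$ is a paired element of $L$, a contradiction.

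A step on a monomial of $L$ therefore leaves a live part that is supported in $L$ and belongs to $W$. This live part must be $0$.

Take $m\to m'$ in $L$. A step producing $m'$ from $m$ erases all of $L$, so every element of $L\setminus\{m\}$ has the profile of $m'$. A live successor of $m'$ has another profile, so it is $m$. Symmetrically, every element of $L\setminus\{m'\}$ has the profile of $m$. Hence $L=\{m,m'\}$ and $\operatorname{live}(s)$ is a cancelling pair, a contradiction.

*Monomials.* A one-step reduct of a monomial is collision-free and has a single profile, so it contains no cancelling pair. It is therefore strongly normalizing exactly when it contains no live monomial. The last assertion follows. ∎

**Proof of Theorem 8.** A cycle through $v$ enters and leaves $v$. By Lemma 5, firing thus preserves the polarity of every cycle.

Let $m$ be collision-free and cycle-balanced. An edge carries tokens pointing from $u$ to $v$ exactly when $\delta(u)<\delta(v)$. So a generator $v$ fires only if $\delta(v)\ge1$. Firing decreases $\delta(v)$ by $1$ and leaves the other depths unchanged. This gives the bound in item 2.

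If all generators have depth $0$, the monomial is terminal. Conversely, suppose a generator has positive depth, and take a path to it from a vertex of depth $0$. The first vertex of positive depth on this path is a generator, as boundary points have degree $1$. A token points to it, so the monomial is not terminal. This proves item 2.

After one step, a cycle-balanced state is collision-free and still cycle-balanced, so it has no live monomial. Item 1 follows from Proposition 7.

The tokens of a terminal monomial lie on edges with a boundary point, and these edges belong to no cycle. Hence no branch from an unbalanced monomial reaches a terminal one, and the only possible normal form is $0$. Suppose moreover that all bits equal $x$. Since $T_v(x,\dots,x)\neq0$, there is a successor in which all bits equal $x$, and it is again unbalanced. The monomial is therefore live, and Proposition 7 concludes. ∎

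**Proof of Proposition 9.** One direction is trivial. For the other, let $m_0$ be non-live, and fix a branch $m_0\to\dots\to m_T$ with $T\ge1$. Then $K\ge1$, and the number $n$ of generators satisfies $1\le n<N$.

Let $c_t(v)$ count the firings of $v$ in the first $t$ steps, and let $h(t)=\max_vc_t(v)$. The generators attaining this maximum are the *leaders* at time $t$. By Lemma 5:

$(*)$ In $m_t$, the polarity of an edge from $u$ to $v$ differs from $c_t(u)-c_t(v)$ by at most $K$. In particular, if $c_t(u)-c_t(v)\ge K$, no token on this edge points to $u$.

A *window* is a set $S$ of generators together with a time interval $[t,t']$ such that:

- $S$ contains all the leaders at every time in $[t,t']$;
- whenever some $v\in S$ fires between $t$ and $t'$, no token points to $v$ on an edge coming from outside $S$.

Its *gain* is $h(t')-h(t)$. Let $L_k$ be the largest gain of a window with $|S|\le k$, or $0$ if there is none. Thus $L_0=0$. Fix $1\le k\le n$ and a window with $|S|\le k$. Call an edge *inner* if both its ends are in $S$.

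*Claim 1. If $\tau,\tau'\in[t,t']$ and $h(\tau)<h(\tau')$, then $m_\tau$ and $m_{\tau'}$ differ on some inner edge.*

Let $F$ be the set of vertices of $S$ that fire between $\tau$ and $\tau'$. It contains the leaders at time $\tau'$, so it is not empty. A token pointing to $v$ disappears only when $v$ fires. Hence no token of $m_\tau$ points to $F$ from outside $S$.

Starting from $m_\tau$, replay only the firings of vertices of $F$. The inner edges evolve as before, and no token ever points to $F$ from outside $S$. By Lemma 5, all these firings are legal. If the inner edges came back to their initial content, the replay could be repeated forever, and $m_0$ would be live. This proves the claim.

*Claim 2. Let $M=k^2(L_{k-1}+K+1)+1$. If $\tau\in[t,t']$ and $h(\tau)\ge h(t)+M$, then $c_\tau(z)>h(\tau)-M$ for all $z\in S$.*

Put $a=h(\tau)-M$, and suppose $c_\tau(z)\le a$ for some $z\in S$. Let $\sigma$ be the first time with $h(\sigma)=a+kK+1$, so that $t<\sigma\le\tau$. Divide the integers into $k+2$ zones: the values at most $a$, the $k$ *bands* $(a+jK,\,a+(j+1)K]$ for $0\le j<k$, and the values above $a+kK$.

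During $[\sigma,\tau]$, the count of $z$ stays in the lowest zone. The count of each other vertex of $S$ changes zone at most $k+1$ times. Removing these at most $k^2-1$ steps leaves at most $k^2$ intervals.

In each of these intervals, some band contains the count of no vertex of $S$, since $|S\setminus\{z\}|<k$. Let $S'$ be the set of vertices of $S$ above this band. It contains the leaders and omits $z$. By $(*)$, no token points to $S'$ from $S\setminus S'$. So $S'$ and the interval form a window, of gain at most $L_{k-1}$. Each removed step raises $h$ by at most $1$, whence
$$M-kK-1=h(\tau)-h(\sigma)\le k^2L_{k-1}+k^2-1.$$
This says that $k^2K\le kK-1$, which is false. The claim follows.

At the times covered by Claim 2, each inner edge carries at most $M+K$ tokens, by $(*)$. The inner edges then have at most $(2M+2K+1)^{2N}$ possible contents. As $h$ increases by unit steps, Claim 1 gives
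$$L_k\le M+(2M+2K+1)^{2N}.$$
Set $X_k=L_k+K+N+1\ge4$. Then $M\le X_{k-1}^3$ and $2M+2K+1\le X_{k-1}^4$. Therefore $X_k\le3X_{k-1}^{8N}\le X_{k-1}^{9N}$, and $X_n\le(K+N+1)^{(9N)^n}$.

Finally, tokens coming from a boundary point are never created, so at most $K$ steps consume one. Removing these steps leaves at most $K+1$ intervals, each of which is a window for the set of all generators. Hence
$$T\le n\,h(T)\le n(K+1)(L_n+1)\le X_n^3\le B(K,N).\qquad∎$$

**Proof of Lemma 13.** Take one spider of angle $0$ per node, and connect the spiders as follows.

- For each input $(u,a)$ of a meet node $v$, add two edges between $u$ and $v$. Load them with tokens pointing to $v$, of charges $a+\varepsilon_0$ and $a+\varepsilon_1$.
- For each input $u$ of a join node $v$, add an H-gate $g_{uv}$ adjacent to $u$ and $v$, with no token on its edges.

Placing the spiders at distinct heights draws this graph as a ZX-diagram without cups or caps. Let $m$ be the product of the tokens. Along a branch, let $p(v)\in\mathbb N^2$ count the firings of the spider $v$ by bit, and let $c(g)$ count the firings of the H-gate $g$.

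*Branches give plays.* For an input $(u,a)$ of a meet node $v$, put $w=p(u)+a-p(v)$. The two corresponding edges have charges $w+\varepsilon_0$ and $w+\varepsilon_1$, and initially $w\ge0$. At the first moment when a coordinate of $w$ became $-1$, one of these charges would have both a negative and a positive coordinate. This is impossible in a collision-free monomial, so $w\ge0$ throughout.

For a join node $v$, let $\mu_v=\max_u|p(u)|$ over its inputs. This quantity never decreases. The edges from $v$ to meet nodes only carry tokens leaving $v$, by the previous paragraph. So $v$ fires only if $c(g_{uv})>|p(v)|$ for some input $u$. In turn, $g_{uv}$ fires only if $c(g_{uv})<\max(|p(u)|,|p(v)|)$. By induction, $|p(v)|$ and all the $c(g_{uv})$ remain at most $\mu_v$.

The spider firings thus form a play. Since $c(g_{uv})\le\mu_v$, this play is infinite if the branch is.

*Plays give branches.* We maintain, between moves, that no token points from an H-gate to a spider.

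Suppose a meet node $v$ moves by $\varepsilon_x$. The tokens pointing to $v$ are those on the edges of its inputs. Admissibility gives $w\ge\varepsilon_x$ for each input, so each of these edges carries the bit $x$. Hence $v$ can fire with $x$.

Suppose a join node $v$ moves by $\varepsilon_x$. Choose an input $u$ with $|p(u)|>|p(v)|$, and let $g=g_{uv}$. Its two edges carry $|p(u)|-c(g)$ and $|p(v)|-c(g)$ tokens, all pointing to $g$. No entry of $T_g$ vanishes, so $g$ can fire $|p(v)|-c(g)$ times, consuming one token on each side. It can then fire once more, sending the bit $x$ to $v$. This is the only token pointing to $v$, so $v$ can fire with $x$, which restores the invariant. ∎

**Proof of Lemma 15.** We denote a node and its position by the same name. We write $\operatorname{meet}(u+a,\dots)$ and $\operatorname{join}(u,\dots)$ for new nodes with the indicated inputs. For meet nodes $u_1,\dots,u_r$, let
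$$\operatorname{all}(u_1,\dots,u_r)=\operatorname{meet}\big(\operatorname{join}(u_1),\dots,\operatorname{join}(u_r)\big).$$
Its norm is at most $\min_j|u_j|$. It can reach this value if it and its auxiliary join nodes only ever move by $\varepsilon_0$.

The net has join nodes $\mathsf{old}_i$ and $\mathsf{new}_i$ for each variable. The *tests* of a rule $\rho=(G,d)$ are:

- an update test $\operatorname{meet}(\mathsf{new}_i,\ \mathsf{old}_i+\varepsilon_{d_i})$ for every $i$;
- a guard test $\operatorname{meet}(\mathsf{old}_i+\varepsilon_0,\ \mathsf{old}_j+\varepsilon_a)$ for every equation $x_i=x_j+a$ of $G$.

The remaining nodes and inputs are
$$\begin{aligned}
R_\rho&=\operatorname{all}(\text{tests of }\rho),&\mathsf{old}_i&=\operatorname{join}(R_\rho:\rho\text{ a rule}),\\
\mathsf{same}_i&=\operatorname{meet}(\mathsf{new}_i,\mathsf{old}_i),&\mathsf{clock}&=\operatorname{all}(\mathsf{same}_1,\dots,\mathsf{same}_k),\\
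\mathsf{tick}&=\operatorname{meet}(\mathsf{clock}+\varepsilon_0),&\mathsf{new}_i&=\operatorname{join}(\mathsf{tick}).
\end{aligned}$$
This net is connected. After $t$ rules, the value $x_i$ will be represented by the position $(t-x_i,x_i)$. With this encoding, the two bounds of a guard test coincide exactly when its equation holds.

Put $\mu=\max_\rho|R_\rho|$. Admissibility implies, for all $i,j$,
$$|\mathsf{clock}|\le|\mathsf{old}_i|\le\mu\le|\mathsf{new}_j|\le|\mathsf{clock}|+1.\tag{1}$$

*Plays give runs.* Let $o_i(t)$ and $n_i(t)$ be the positions of $\mathsf{old}_i$ and $\mathsf{new}_i$ when their norm is $t$.

Consider the moment just before a move of some $R_\rho$ raises $\mu$ from $t$ to $t+1$. By (1), $|\mathsf{old}_i|\le t$ and $|\mathsf{new}_i|\le t+1$. Each test of $\rho$ has norm at least $t+1$, and lies below two vectors of norm at most $t+1$. These two vectors are therefore equal and of norm $t+1$. So the second coordinates of the $o_i(t)$ satisfy the guard of $\rho$, and $n_i(t+1)=o_i(t)+\varepsilon_{d_i}$.

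Now consider the moment just before $|\mathsf{clock}|$ goes from $t$ to $t+1$. Then $|\mathsf{same}_i|\ge t+1$, while $|\mathsf{old}_i|,|\mathsf{new}_i|\le t+1$. Hence $o_i(t+1)=n_i(t+1)$.

So if $\mathsf{clock}$ reaches norm $t$, the second coordinates of $o_i(0),\dots,o_i(t)$ form a run.

*Runs give plays.* We maintain the following after $t$ rules:

- $\mathsf{old}_i=\mathsf{new}_i=\mathsf{same}_i=(t-x_i,x_i)$ and $\mathsf{clock}=\mathsf{tick}=(t,0)$;
- all norms are at most $t$, and the nodes created by $\operatorname{all}$ lie on the first axis.

To apply $\rho=(G,d)$, move $\mathsf{tick}$ by $\varepsilon_0$ and each $\mathsf{new}_i$ by $\varepsilon_{d_i}$. The two bounds of each test of $\rho$ now coincide and have norm $t+1$. The test lies below this vector by admissibility, so we can move it up to there. Next bring the auxiliary nodes of $R_\rho$, and then $R_\rho$, to $(t+1,0)$. Move each $\mathsf{old}_i$, and then each $\mathsf{same}_i$, by $\varepsilon_{d_i}$. Finally advance the auxiliary nodes of $\mathsf{clock}$, and $\mathsf{clock}$ itself. This restores the invariant.

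Every norm is at most $|\mathsf{clock}|+2$, so $|\mathsf{clock}|$ is unbounded in an infinite play. Both constructions therefore also match infinite plays with infinite runs. ∎

**Proof of Lemma 16.** An *integer program* is a finite directed graph of control locations, with a location $\mathsf{start}$ that has no incoming arc. Its counters range over $\mathbb Z$ and are initially $0$. Each arc does nothing, or performs `x++`, `x--` or `assert x = 0`. Arcs are chosen nondeterministically, and a false assertion blocks. This is the model of [8] with zero assertions added.

*From integer programs to equality programs.* Represent a counter $x$ as $x^+-x^-$, and give each location $\ell$ two variables $\mathsf{in}_\ell,\mathsf{out}_\ell$. An arc from $\ell$ to $\ell'$ becomes a rule with guard $\mathsf{in}_\ell=\mathsf{out}_\ell+1$, or $\mathsf{in}_\ell=\mathsf{out}_\ell$ if $\ell=\mathsf{start}$. The rule increments $\mathsf{out}_\ell$ and $\mathsf{in}_{\ell'}$. According to the instruction, it also increments $x^+$, or increments $x^-$, or has the extra guard $x^+=x^-$. Runs then correspond step by step.

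Non-recursive procedures cost only a polynomial increase in size. Give each call site a counter, which is incremented on calling. To return, choose a call site of the current procedure, decrement its counter, assert that it is $0$, and resume there. Every wrong choice blocks.

*Bounded loops.* Let $Q_i=2^{2^i}$, and reserve counters $a_i,b_i,w_i$. We define procedures $\mathrm{Move}_i(x,y)$, for distinct $x,y$ outside $\{a_j,b_j,w_j:j<i\}$. When called with these reserved counters at $0$, they satisfy:

- every execution is finite;
- some execution returns if and only if $0\le x\le Q_i$;
- on return, $x$ is $0$, its old value has been added to $y$, and nothing else has changed.

Let $\mathrm{Clear}_i(x)$ be the same procedure without the instruction `y++`. Let $\mathrm{Check}_i(x)$ be $\mathrm{Move}_i(x,w_i);\mathrm{Move}_i(w_i,x)$. If also $w_i=0$, the latter can return exactly when $0\le x\le Q_i$, and then changes nothing.

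$\mathrm{Move}_0(x,y)$ performs `x--; y++` at most twice, then asserts $x=0$. With `repeat` meaning any number of iterations, including none, $\mathrm{Move}_{i+1}(x,y)$ is:

```
repeat {
    a_i++ ; Check_i(a_i)
    repeat { b_i++ ; Check_i(b_i) ; x-- ; y++ }
    Clear_i(b_i)
}
Clear_i(a_i) ; assert x = 0
```

By induction, each loop can complete any number of iterations up to $Q_i$, and blocks if it attempts one more. So all executions are finite. The final assertion can be reached after any number of decrements between $0$ and $Q_i^2=Q_{i+1}$, and after no other number. This proves the specification. Level $i+1$ calls only six instances of $\mathrm{Move}_i$ and $\mathrm{Clear}_i$, which do not depend on $x,y$. The total size of $n$ levels is thus polynomial in $n$.

*The reduction.* A *counter machine* is a deterministic program over counters in $\mathbb N$, with increments, decrements and branching on zero. We use the following consequence of [7], which is also the starting point of [9, 5]. For each language in EXPSPACE, one can compute from a word, in polynomial time, a counter machine and an integer $n$ in unary with these properties: started with zero counters, the machine halts, keeps its counters at most $Q_n$, and accepts exactly when the word is in the language.

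Replace each branching on $x$ by a choice between `assert x = 0`, for the zero case, and `x--; Check_n(x); x++`, for the non-zero case. The correct choice can succeed, and the wrong one blocks after finitely many steps. Add a loop at the accepting location. The resulting program has an infinite run exactly when the machine accepts.

For the last assertion, take the program that calls $\mathrm{Clear}_n(x)$ and stops. All its runs are finite, and one of them performs $Q_n$ decrements of $x$. ∎

**Proof of Theorem 10.** Item 1 combines Propositions 7 and 9.

For the upper bound in item 2, we decide whether a collision-free monomial is live by guessing a branch of length $B(K,N)+1$. We store only a step counter and the current charges, in binary, and check each firing by Lemma 5. This uses exponential space. It can be made deterministic because NEXPSPACE equals EXPSPACE [14].

An arbitrary state is strongly normalizing exactly when all its one-step reducts are. These are collision-free, have polynomial size, and can be enumerated in polynomial space. For each of them, we compute the live part and test the condition of Proposition 7. Whether two terms form a cancelling pair is decided by enumerating their one-step reducts.

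Hardness and item 3 follow from Lemmas 16, 15 and 13, together with Proposition 7 and the closure of EXPSPACE under complement. ∎

**Proof of Theorem 11.** If $m$ occurs in a reduct of $m$ after at least one step, there is a non-empty branch from $m$ to $m$. Conversely, take such a branch $m_0\to\dots\to m_\ell$, and perform its first step. Then repeatedly take the largest $j\ge1$ such that $m_j$ occurs in the state and, if $j<\ell$, perform the step producing $m_{j+1}$. This monomial was absent, so it is not cancelled. Eventually $m_\ell=m$ occurs. It thus suffices to show that the existence of such a branch is undecidable.

Halting of counter machines started with zero counters is undecidable [10]. Translate a machine as in Lemma 16, but let Move be the unbounded procedure `repeat {x--; y++}; assert x = 0`. Then Check can return exactly when $x\ge0$. So the integer program can reach its final location $\mathsf{end}$ exactly when the machine halts.

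Pass to an equality program, and add *closing rules*, all with guard $\mathsf{in}_{\mathsf{end}}=\mathsf{out}_{\mathsf{end}}+1$. For each variable, one closing rule increments that variable alone. One more increments both $\mathsf{in}_{\mathsf{end}}$ and $\mathsf{out}_{\mathsf{end}}$. Let $m$ be the monomial given by Lemmas 15 and 13.

*Suppose a non-empty branch returns to $m$.* The polarities are restored and the diagram is connected, so all generators have fired the same number $t\ge1$ of times. The charges are restored, so each meet node has the same position as each of its input nodes. The proof of Lemma 15 gives a run of length $t$ whose final values are read from the nodes $\mathsf{old}_i$.

The guard test of a rule leaving $\mathsf{start}$ then shows that $\mathsf{in}_{\mathsf{start}}=\mathsf{out}_{\mathsf{start}}$ at the end of the run. The first rule applied increments $\mathsf{out}_{\mathsf{start}}$, and only a closing rule increments $\mathsf{in}_{\mathsf{start}}$. So a closing rule was used. At its first use the location $\mathsf{end}$ had been reached, and the machine halts.

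*Suppose the machine halts.* Reach $\mathsf{end}$, and fix $X$ larger than all the variables. Use the closing rules to bring $\mathsf{out}_{\mathsf{end}}$ to $X-1$ and every other variable to $X$. Then increment $\mathsf{out}_{\mathsf{end}}$ alone. Let $t$ be the length of this run, and follow the play built in Lemma 15. All the nodes $\mathsf{old}_i,\mathsf{new}_i,\mathsf{same}_i$ end at $P=(t-X,X)$.

Every test lies below $P$. This is clear for update tests, which lie below some $\mathsf{new}_i$. A guard test that has moved is at $o_i(t')+\varepsilon_0$ for some $t'<t$, where $x_i$ is the left side of its equation. This variable is not $\mathsf{out}_{\mathsf{end}}$, so $o_i(t')+\varepsilon_0\le o_i(t-1)+\varepsilon_0=P$.

Move all tests to $P$, and then all nodes created by $\operatorname{all}$ to $(t,0)$. Every node now has norm $t$, and each meet node has the position of its input nodes. In the branch built in Lemma 13, the parallel edges have therefore recovered their initial charges. Each H-gate $g$ has $t-c(g)$ incoming tokens on both sides, and firing it that many times removes them. The resulting monomial is $m$. ∎

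**Proof of Theorem 18.** An edge from $u$ to $v$ with $\delta(u)\le\delta(v)$ carries exactly $\delta(v)-\delta(u)$ tokens, all pointing to $v$. Giving one of them to each $f_k$ with $\delta(u)<k\le\delta(v)$ yields a factorization.

*One front.* Let $f$ be a front of $U$. If $U$ contains no generator, then $f$ is terminal and $\operatorname{Ex}(f)=f$. Otherwise, some token of $f$ points to a generator, as in the proof of Theorem 8. Any step at such a generator $v$ has the form
$$f\leadsto\sum_yT_v(y)\,f^y.\tag{2}$$
Here $y$ ranges over the assignments to the edges at $v$ that agree with $f$. The monomial $f^y$ is the front of $U\setminus\{v\}$ obtained by deleting the tokens pointing to $v$, and adding outgoing tokens with bits $y$ on the other edges at $v$.

Grouping the sum in Definition 17 by its values on the edges at $v$ gives
$$\operatorname{Ex}(f)=\sum_yT_v(y)\operatorname{Ex}(f^y).$$
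So the linear extension of $\operatorname{Ex}$ is invariant under steps, and it fixes terminal fronts. Every normal form of a combination of fronts therefore equals its execution. With Theorem 8, this settles the case $r\le1$. The normal form can be reached by removing the generators of $U$ one at a time, each time applying (2) to all terms.

*Several fronts.* We execute $f_r,f_{r-1},\dots,f_1$ in this order and in this manner. During the execution of $f_k$, each monomial has the form $f_1\cdots f_{k-1}\,f\,q$. Here $f$ is a front of a set $U$ obtained from $U_k$ by removing generators, and the tokens of $q$ point to boundary points of $U_k$.

Such a monomial is collision-free. Indeed, $U\subseteq U_{k-1}\subseteq\dots\subseteq U_1$, so no edge enters one of these sets while leaving another, and all of them contain the boundary points of $U_k$.

Let $v\in U$ fire. An edge from $v$ to another vertex of $U$ carries no token pointing to $v$, so no collision happens there. Every other edge at $v$ carries a token of $f$, which we choose for the diffusion or the collision. This performs (2) and leaves the other factors untouched.

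Two decompositions of the same monomial have the same tokens of $f$ pointing to $v$, so they prescribe the same step. Rewritten terms have a different profile from those awaiting rewriting, so the two kinds never merge. The execution of $f_k$ thus goes through and replaces it by $\operatorname{Ex}(f_k)$. In the final product, all tokens point to boundary points, so it is a normal form. ∎

## B Proof of Section 4

**Proof of Theorem 20.** The proofs of Appendix A apply with the following changes.

- A step produces at most four monomials, still with a common profile. In Proposition 7, use $5^{\ell(m)}$ in place of $3^{\ell(m)}$.
- For the last assertion of Theorem 8, fix a cycle of non-zero polarity. It always carries a token, and we always diffuse such a token. The generator that fires is then not a discard, so its tensor is non-zero on constant assignments.
- In Proposition 9, the inner edges have at most $(2M+2K+1)^{4N}$ contents. This gives $X_k\le X_{k-1}^{17N}$.
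- For the lower bounds, use the same diagrams and replace each bit $x$ by $(x,x)$. Positions now lie in $\mathbb N^4$. The constraints in Lemma 13 are unchanged, since at least one of two distinct basis vectors is positive outside any given coordinate, and the tensor of an H-gate still has no zero entry. In Lemma 15, the equalities $o_i(t+1)=o_i(t)+\varepsilon_{(d_i,d_i)}$ hold in $\mathbb N^4$. They force the two new coordinates of each $o_i(t)$ to vanish, so plays still give runs.

The remaining arguments, including the proof of Theorem 18, use only the form of the rules in Definition 1. ∎
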